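\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\newtheorem{mainthm}{Theorem}

\title[The fundamental theorem: a short proof]{A Short Proof of the Fundamental Theorem of Cubical Small Cancellation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the fundamental theorem for $\mathrm C(9)$ cubical presentations. It rests on one inequality for cycles in the dual graph of a disc diagram, which is proved by cutting the cycle along an innermost wall.
\end{abstract}

\maketitle

\section*{Introduction}

Small cancellation theory turns a bound on the overlaps between relators into a description of disc diagrams. The first such description is Greendlinger's Lemma \cite{greendlinger}; see also \cite[Chapter V]{lyndon}. McCammond and Wise \cite{fans} gave it the form of a trichotomy: a minimal diagram in a $\mathrm C(6)$ complex is a single cell, is a ladder, or has three spurs or shells of small degree.

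Wise \cite{hierarchy} extended the theory to cubical presentations, in which a non-positively curved cube complex $X$ replaces the generators and local isometries $Y_i\to X$ replace the relators. He proved a trichotomy under stronger small cancellation hypotheses, and Jankiewicz \cite{jankiewicz} obtained the following version.

\begin{mainthm}\label{main}
Let $D$ be a minimal disc diagram over a $\mathrm C(9)$ cubical presentation $\langle X,\{Y_i\}\rangle$. Then at least one of the following is true:
\begin{itemize}
\item $D$ consists of one vertex or one cone-cell,
\item $D$ is a ladder,
\item the spurs, corners and shells of degree $\leq4$ in $D$ number at least three.
\end{itemize}
If $D$ has a shell of degree $4$, then its spurs, corner-squares and shells of degree $\leq 4$ number at least four.
\end{mainthm}

The terms are defined in Section~\ref{definitions}. We prove this theorem together with the finer statement, called $(\star)$ in \cite{jankiewicz}, in which a square with several corners counts once (Theorem~\ref{star}).

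Wise's proof decomposes the square part of a diagram into rectangles and shards, assigns angles case by case, and applies the Gauss--Bonnet formula. Jankiewicz's proof is an induction in nine steps. It reduces to diagrams collared by two or three walls and examines where a cone-cell can lie in them. Later work, such as \cite{arenas,ajw}, quotes these two proofs, and we know of no other.

We instead give a weight, at most $3$, to each cell on a cycle of the dual graph. We show that the total weight is at least $8$, except for cycles of a simple kind (Proposition~\ref{weight}). Both numbers in Theorem~\ref{main} come from this: $3+3<8$, and $3+3+1<8$ because a shell of degree $4$ weighs at most $1$. The inequality is proved by cutting the cycle in two. A cut can lose weight by ending where two pieces overlap, and the main observation is that an innermost cut never does.

Several ingredients are borrowed. The $D$-pieces, and the idea of cutting along walls that leave five pieces on each side of a cone-cell, come from \cite{jankiewicz}. Lemmas~\ref{pieces}, \ref{bigon} and~\ref{wedge} and the second half of Step~\ref{split} correspond to Lemma~4.4, Theorem~3.2, Corollary~5.14 and Lemma~5.9 in the arXiv version of that paper; all are proved here. Lemma~\ref{sweep} is Steinitz's method of emptying a bigon (see \cite{chang}), and the removal of bigons from square diagrams goes back to \cite{sageev,hierarchy}. The weights are curvatures in the sense of \cite{fans,hierarchy}, measured in units of $\pi/4$. This unit was suggested by the bound $4n-8$ for fan-crossing free graphs in \cite{cheong}.

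There are four sections. Section~\ref{definitions} fixes the terminology. Section~\ref{empty} treats cycles that enclose only squares. Section~\ref{weights} proves the inequality, and Section~\ref{final} deduces Theorem~\ref{main}.

\section{Basic definitions}\label{definitions}

The notions in this section are those of \cite{jankiewicz}.

\subsection{Cubical presentations}
A \emph{cubical presentation} $\langle X,\{Y_i\}\rangle$ is a cube complex $X$ whose vertex links are flag simplicial complexes, together with local isometries $Y_i\to X$ of connected cube complexes. We use two standard facts about the universal cover $\widetilde X$; see \cite{sageev} and \cite[Chapter 2]{hierarchy}. The combinatorial distance between two vertices is the number of hyperplanes separating them. Each elevation $\widetilde Y_i\to\widetilde X$ embeds as a convex subcomplex, that is, one containing all shortest edge paths between its vertices.

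A path in $Y_i$ is a \emph{piece} if it lifts into an intersection of one of two kinds:
\begin{itemize}
\item $\widetilde Y_i\cap\widetilde Y_j'$ for an elevation $\widetilde Y_j'$ of some $Y_j$, excluding the case where $i=j$ and the two projections of the intersection to $Y_i$ differ by an automorphism of $Y_i$ over $X$;
\item $\widetilde Y_i\cap N(H)$, where $N(H)$ is the carrier of a hyperplane $H$ disjoint from $\widetilde Y_i$.
\end{itemize}
Condition $\mathrm C(9)$ says that a closed path in $Y_i$ made of at most eight pieces is null-homotopic in $Y_i$. We assume it throughout.

\subsection{Disc diagrams}
A \emph{disc diagram} $D$ is a compact contractible planar $2$-complex with two kinds of $2$-cells, \emph{squares} and \emph{cone-cells}. Its $1$-skeleton and squares map combinatorially to $X$, and the boundary path $\partial C$ of each cone-cell $C$ comes with a lift to a closed path in some $Y_i$. As in \cite{jankiewicz}, we assume that $\partial C$ does not backtrack in $D$. The diagram is \emph{minimal} if the pair (number of cone-cells, number of squares) is lexicographically least among diagrams with the same boundary path.

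From now on $D$ is minimal, so none of the following reductions applies to it:
\begin{enumerate}
\item[(R1)] replacing a cone-cell by squares, when its boundary path is null-homotopic in $Y_i$;
\item[(R2)] merging two cone-cells across a common edge whose two lifts differ by an automorphism of $Y_i$ over $X$;
\item[(R3)] absorbing a square into an adjacent cone-cell, when the lift of a common edge to $Y_i$ extends over the square;
\item[(R4)] cancelling two squares that are mirror images across a common edge.
\end{enumerate}
Since links are simplicial and the maps $Y_i\to X$ are local isometries, the convention on backtracks, (R3) and (R4) give:
\begin{equation}\label{valence}
\parbox{0.85\textwidth}{No interior vertex of $D$ has valence $1$. If one of valence $2$ lies between two distinct $2$-cells, then both are cone-cells.}
\end{equation}
Three distinct squares around an interior vertex of valence $3$ map to half the boundary of a $3$-cube. A \emph{hexagon move} exchanges them for the other half. The result is again a minimal diagram, with the same cone-cells.

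\subsection{$D$-pieces}
A \emph{strip} is a row $[0,n]\times[0,1]$ of $n\geq1$ squares. A subpath $S$ of $\partial C$ is a \emph{$D$-piece} if it also runs along a cone-cell $C'\neq C$, or if after some hexagon moves it is the side $[0,n]\times\{1\}$ of a strip. Subpaths of $D$-pieces are $D$-pieces.

\begin{lem}\label{pieces}
Every $D$-piece maps to a piece. Hence the boundary path of a cone-cell is not a concatenation of at most eight $D$-pieces.
\end{lem}

\begin{proof}
A path along two cone-cells is a piece because (R2) does not apply. Now let $S\subset\partial C$ be the side of a strip. Lift the strip to $\widetilde X$ so that $S$ lies in the elevation $\widetilde Y_i$ given by $C$. Let $H$ be the hyperplane dual to the edge $r=\{0\}\times[0,1]$, so that $S\subset N(H)$. If $H$ meets $\widetilde Y_i$, then $r$ begins a shortest path from the first vertex of $S$ to any vertex of $\widetilde Y_i$ beyond $H$. Thus $r\subset \widetilde Y_i$. By local isometry the first square of the strip lies in $\widetilde Y_i$, and (R3) applies. So $H$ misses $\widetilde Y_i$ and $S$ is a piece. The last assertion follows from $\mathrm C(9)$ and (R1).
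\end{proof}

\subsection{Spurs, corners and shells}
A \emph{spur} is a vertex of valence $1$. A \emph{corner} is a boundary vertex of valence $2$ that lies in a square, and this square is a \emph{corner-square}. A cone-cell $C$ is a \emph{shell} if $\partial C=OS$, where $O$ is a nontrivial subpath of the boundary path of $D$, and $S$ meets $\partial D$ only at its endpoints. The \emph{degree} of the shell is the least number of $D$-pieces with concatenation $S$. As in \cite[Section 1.4]{jankiewicz}, other parts of $D$ may be attached at the endpoints of $O$. The \emph{exposed cells} of $D$ are its spurs, corner-squares and shells of degree $\leq4$.

\subsection{Ladders}
A \emph{pseudorectangle} is a square diagram with two opposite sides $e_1\cdots e_n$ and $e'_1\cdots e'_n$, in which pairwise disjoint dual curves join $e_i$ to $e_i'$, and whose other two sides run along the carriers of the first and last of these curves. It may degenerate to the path $e_1\cdots e_n$.

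A \emph{ladder} is a diagram assembled from cone-cells and vertices $C_1,\dots,C_n$, $n\geq2$, in which removing any $C_i$ with $1<i<n$ leaves exactly two components. Consecutive terms are joined by an edge, or are cone-cells glued at a vertex, or are cone-cells attached to opposite sides of a pseudorectangle.

A \emph{generalized ladder} is a strip, or is obtained from a vertex, cone-cell or ladder by optional additions at its two ends. Each addition is a square attached at a vertex or a strip attached along an end edge.

\section{Empty polygons}\label{empty}

\subsection{The dual graph}
Let $G$ be the plane graph with a \emph{node} for each $2$-cell of $D$ and an edge crossing each edge of $D$ not in $\partial D$. Its bounded faces correspond to the interior vertices of $D$. A path in $G$ is \emph{straight} at a node if that node is a square and the path crosses two opposite edges of it. A \emph{straight path} is straight at all its interior nodes.

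A \emph{polygon} is an embedded cycle $P$ in $G$. It bounds a closed disc $|P|$ in the interior of $D$, and its \emph{area} is the number of faces of $G$ in $|P|$. The \emph{inner path} of $P$ at a node $C$ is the subpath of $\partial C$ that runs through $|P|$ from one edge crossed by $P$ to the other, both included. A square on $P$ is \emph{convex}, straight or \emph{reflex} according as its inner path has length $2$, $3$ or $4$. The \emph{tips} of $P$ are the convex squares and the cone-cells on $P$. The \emph{sides} of $P$ are the subpaths between consecutive non-straight nodes.

We call $P$ \emph{empty} if no cone-cell lies in the interior of $|P|$. A \emph{chord} of an empty polygon is an embedded straight path that has its two ends on $P$ and otherwise lies in the interior of $|P|$. An empty polygon without reflex squares is
\begin{itemize}
\item a \emph{band} if its tips are two cone-cells,
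\item a \emph{wedge} if its tips are one cone-cell and two squares,
\item a \emph{lens} if it has two tips and is not a band.
\end{itemize}
The \emph{base} of a wedge is the side joining its two square tips. See Figure~\ref{shapes}.

\begin{figure}[h]\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,0) to[bend left=40] (3,0);
\draw[thick] (0,0) to[bend right=40] (3,0);
\draw (0,0)--(3,0); \draw (1.5,-0.85)--(1.5,0.85);
\fill (0,0) circle (0.15); \fill (3,0) circle (0.15);
\draw[thick] (5.5,-0.7)--(4.6,0.9); \draw[thick] (5.5,-0.7)--(6.4,0.9);
\draw[thick] (4.3,0.55)--(6.7,0.55); \draw (5.5,-0.7)--(5.5,0.9);
\fill (5.5,-0.7) circle (0.15);
\draw[thick] (7.8,-0.3) to[bend left=65] (10.8,-0.3);
\draw[thick] (7.8,0.3) to[bend right=65] (10.8,0.3);
\draw (9.3,-0.85)--(9.3,0.85);
\end{tikzpicture}
\caption{A band, a wedge and a lens. Dots are cone-cells and crossings are squares.}\label{shapes}
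\end{figure}

\subsection{Polygons with few tips}
The first lemma is the only place where we perform a hexagon move.

\begin{lem}\label{sweep}
Let $\alpha$ be a side of a lens $P$ or the base of a wedge $P$. Suppose that every other polygon in $|P|$ with at most two tips is a band, and that every chord has one end in the interior of $\alpha$ and the other off $\alpha$. If $|P|$ contains a square off $\alpha$, then a hexagon move turns $P$ into a lens, respectively a wedge with the same inner path at its cone-cell, of smaller area.
\end{lem}

\begin{proof}
A straight path in $|P|$ cannot run into itself, as it would close up a polygon with at most one tip. So every edge inside $P$ lies on a chord. Call the chords and the sides other than $\alpha$ \emph{strands}, and orient each to start at a square of $\alpha$. Each square off $\alpha$ lies on two strands, and by hypothesis two strands share at most one square.

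Take a strand $\gamma$ whose second node $x$ is a square off $\alpha$, and let $\gamma'$ be the other strand through $x$. Their initial segments up to $x$ form a polygon $T$ together with a segment $\tau$ of $\alpha$. The three non-straight nodes of $T$ are squares, so by hypothesis all three are convex. Choose $\gamma$ with $\tau$ as short as possible.

Suppose the second node of $\gamma'$ comes before $x$. The other strand through that node enters $T$. It cannot leave through $\gamma'$ or through the single edge of $\gamma$, so it starts in the interior of $\tau$. Then $\gamma'$ is a better choice than $\gamma$, a contradiction. Hence both initial segments are single edges. A chord starting in the interior of $\tau$ could not leave $T$, so $T$ bounds a triangular face. The hexagon move at this face slides $\alpha$ across $x$ and removes one face from $|P|$.
\end{proof}

\begin{lem}\label{bigon}
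An empty polygon with at most two tips is a band.
\end{lem}

\begin{proof}
Let $P$ be a counterexample of least area among all minimal diagrams. As above, every edge inside $P$ lies on a chord. If there are no chords, then $P$ bounds a face and all its nodes are tips, so $P$ is a band by \eqref{valence}.

A chord splits $P$ into smaller polygons $P_1,P_2$. An end of the chord increases the total number of tips by two if it is a straight square of $P$, and by one if it is a reflex square or a cone-cell.

Suppose $P_1$ is a band. Its two cone-cells account for all the tips of $P$, so only the ends of the chord can be tips of $P_2$. Then $P_2$ is a band whose cone-cells are these ends, and $P$ is a band too. Thus neither $P_i$ is a band, and each has at least three tips. The count now forces $P$ to have two tips, and every chord to separate them and to end at two straight squares. In particular $P$ has no reflex squares. So $P$ is a lens whose chords run from one side to the other, and Lemma~\ref{sweep} gives a smaller lens, a contradiction.
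\end{proof}

It follows that every edge inside an empty polygon lies on a chord, and that a chord with both ends on one side must join two cone-cells. Also, two chords starting at the same cone-cell do not cross. Hence each chord of a band joins either its two cone-cells or squares on its two sides, and the cone-cells of a band are joined by a pseudorectangle.

\begin{lem}\label{wedge}
\emph{(a)} If the tips of an empty polygon $P$ are a cone-cell $C$ and two squares, then $|P|$ contains a wedge with the same inner path at $C$.

\emph{(b)} The inner path of a band or wedge at a cone-cell is a $D$-piece.
\end{lem}

\begin{proof}
(a) If $P$ has a reflex square, cut along a chord starting there. The two parts have at most six tips in total, and neither is a band. So each has three tips, and the chord ends at a straight square. The part containing $C$ satisfies the hypothesis and has the same inner path at $C$. Induct on the area.

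(b) Let $S$ be the inner path of a wedge at $C$. Among all diagrams obtained from $D$ by hexagon moves, choose a wedge of least area with inner path $S$. A chord between the interiors of the two sides at $C$ would cut off a smaller one. So every chord has one end in the interior of the base and the other off the base. By Lemma~\ref{sweep} all squares of the wedge lie on its base, and they form a strip along $S$.

If a band has a square on a side, the chord starting there cuts off a wedge with the same inner path. Otherwise all chords join the two cone-cells. They do not cross, so the band contains no squares and its inner path runs along both cone-cells.
\end{proof}

\section{The weight of a polygon}\label{weights}

Fix a polygon $P$, and let $C$ be a cone-cell in $|P|$. A subpath of $\partial C$ is a \emph{$P$-piece} if it is a single edge or the inner path of a band or wedge contained in $|P|$. Let $d(S)$ be the least number of $P$-pieces with concatenation $S$. By Lemma~\ref{wedge}, a $P$-piece of length $\geq2$ is a $D$-piece. So is a single edge crossed by an edge of $G$ that is not a loop.

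Let $Q$ be a polygon in $|P|$, possibly $P$ itself. The \emph{weight} of a node of $Q$ is
\[
\begin{cases}
2&\text{for a convex square,}\\
0&\text{for a straight or reflex square,}\\
\min\{3,\,5-d(S)\}&\text{for a cone-cell with inner path }S.
\end{cases}
\]
Let $w(Q)$ be the sum of these weights. We call $Q$ \emph{thick} if it is not empty or if it has a cone-cell whose inner path satisfies $d(S)\geq2$.

Given a direction of $\partial C$, we write $[e,f]$ for the subpath from the edge $e$ to the edge $f$ inclusive, and $[e,f)$ for the same path without $f$.

\begin{prop}\label{weight}
If $P$ is thick, then $w(P)\geq8$.
\end{prop}

\begin{proof}
We use induction on the area. All weights below are computed with $P$-pieces. If $Q\neq P$ is a polygon in $|P|$, then every $Q$-piece is a $P$-piece, so passing to $Q$-pieces preserves thickness and does not increase weights. The induction hypothesis therefore gives $w(Q)\geq8$ whenever $Q$ is thick.

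\begin{step}\label{small}
A polygon $Q\neq P$ in $|P|$ with at most two nodes of positive weight is a band.
\end{step}

Since $w(Q)\leq6$, the polygon $Q$ is not thick. So it is empty and all its tips have positive weight. Apply Lemma~\ref{bigon}.

\medskip
A path is \emph{flat} at a node in the interior of $|P|$ if it is straight there, or if the node is a cone-cell which the path enters by $f$ and leaves by $f'$ with $d[f,f']\geq5$ and $d[f',f]\geq5$. Such a node has weight $\leq 0$ in any polygon that follows the path through it. A \emph{wall} is an embedded path that has its two ends on $P$, otherwise lies in the interior of $|P|$, and is flat at its interior nodes. It splits $P$ into two smaller polygons, its \emph{halves}. The wall is \emph{essential} if both halves are thick. A wall passing through a cone-cell is essential.

\begin{step}\label{walls}
Every edge of $G$ inside $P$ lies on a wall.
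\end{step}

Suppose a path enters an interior cone-cell $C$ by $f$. By Step~\ref{small} there are no loops at $C$, so the $P$-pieces of $C$ are $D$-pieces. By Lemma~\ref{pieces} there is a first edge $f'$ after $f$ with $d[f,f']\geq5$. Then $d[f,f')\leq4$. If also $d[f',f]\leq4$, then $\partial C$ would be a concatenation of at most eight $D$-pieces. So the path can be continued flatly through $f'$.

Prolong the given edge flatly in both directions until it reaches $P$. It never revisits a node, since that would close up a polygon with at most one node of positive weight.

\begin{step}\label{split}
Let $C$ be a cone-cell on $P$ whose inner path $[e,g]$ has $d[e,g]\geq3$. Let $e^+$ be the first edge for which $[e,e^+]$ is not a $P$-piece, and let $f\neq e$ be an edge of $[e,g]$. Suppose that $f$ lies in $[e,e^+]$, or that $[e^+,f]$ is the inner path of a band in $|P|$. Then
\[d[f,g]\geq d[e,g]-1.\]
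Moreover $e^+\neq g$, and every wall leaving $C$ by $e^+$ is essential.
\end{step}

If $f$ lies in $[e,e^+]$, then $[e,f)$ is a $P$-piece and the inequality is clear. In particular both $d[e,e^+]$ and $d[e^+,g]$ are at least $2$, which gives the last assertion.

Now let $[e^+,f]$ be the inner path of a band $B$. It suffices to prove $d[e^+,g]\leq d[f,g]$. For this we show that if $[f,h]\subset[f,g]$ is a $P$-piece, then so is $[e^+,h]$. We may assume $h\neq f$, so $[f,h]$ is the inner path of a band or wedge $T$. The side of $T$ leaving $C$ by $f$ is contained in a side of $B$. If $T$ is a band, put $B'=B$. If $T$ is a wedge, prolong its base across $B$ to cut off a wedge $B'$ with inner path $[e^+,f]$.

In both cases $B'$ and $T$ lie on opposite sides of a common side. Deleting it leaves a closed path $Z$ made of two or three straight paths. If $Z$ were not embedded, it would contain a polygon with at most two non-straight nodes and at most one cone-cell. That polygon is not $P$, since $Z$ does not leave $C$ by $e$, so Step~\ref{small} excludes it. Thus $Z$ is a polygon bounding $|B'|\cup|T|$. It is a band or wedge with inner path $[e^+,h]$.

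\begin{step}\label{cut}
If there is an essential wall, then $w(P)\geq8$.
\end{step}

Choose an essential wall $W$ with halves $P_1,P_2$ so that $P_1$ has the least possible area. Since $w(P_1),w(P_2)\geq8$, it is enough to prove
\[w(P_1)+w(P_2)\leq w(P)+8.\]
Nodes off $W$ keep their weights, and interior nodes of $W$ contribute at most $0$. We show that each end of $W$ raises the total by at most $4$. This is clear if the end is a square.

Suppose the end is a cone-cell $C$. Direct $\partial C$ so that its inner paths in $P$, $P_1$, $P_2$ are $[e,g]$, $[e,f]$, $[f,g]$. Its weight in $P_1$ is at most $3$, so we need its weight in $P_2$ to exceed its weight in $P$ by at most $1$. This follows from
\begin{equation}\label{noloss}
d[f,g]\geq d[e,g]-1,
\end{equation}
which we now prove. It is trivial if $d[e,g]\leq2$. By Step~\ref{split} we may therefore assume that $e^+$ is defined and comes strictly before $f$.

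Let $W'$ be a wall leaving $C$ by $e^+$. It is essential and it starts into $|P_1|$. If it met $W$ only at $C$, one of its halves would be smaller than $P_1$. So let $z$ be the next node of $W'$ that lies on $W$. The segments of $W$ and $W'$ from $C$ to $z$ form a polygon in which only $C$ and $z$ can have positive weight. By Step~\ref{small} it is a band. Its inner path at $C$ is $[e^+,f]$, so Step~\ref{split} gives \eqref{noloss}.

\begin{step}
If there is no essential wall, then $w(P)\geq8$.
\end{step}

By Steps~\ref{walls} and~\ref{split}, the polygon $P$ is empty and its cone-cells have inner paths with $d\leq2$. Hence $w(P)=2s+3c$, where $s$ counts convex squares and $c$ counts cone-cells. As $P$ is thick, one of these inner paths is not a $P$-piece; in particular $c\geq1$. If $w(P)\leq7$, then $s+c\leq2$ or $(s,c)=(2,1)$. By Lemma~\ref{bigon} or Lemma~\ref{wedge}(a), that inner path is then a $P$-piece, a contradiction.
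\end{proof}

\begin{cor}\label{three}
A polygon $P$ is a band or has at least three nodes of positive weight. If a cone-cell on $P$ has an inner path with $d\geq4$, then at least three other nodes have positive weight.
\end{cor}

\begin{proof}
If $P$ is not thick, apply Lemma~\ref{bigon}. Otherwise $w(P)\geq8$, every node weighs at most $3$, and a cone-cell with $d\geq4$ weighs at most $1$.
\end{proof}

In particular $G$ has no loops. So every $P$-piece in an inner path of $P$ is a $D$-piece.

\section{The main theorem}\label{final}

\begin{thm}\label{star}
The diagram $D$ is a generalized ladder or has at least three exposed cells. If it has a shell of degree $4$, then it has at least four exposed cells.
\end{thm}

We may assume that $D$ is not a single vertex or a single $2$-cell.

\subsection{Blocks}
The diagram $D$ is a tree-like union of \emph{disc components}, which are its maximal subdiagrams homeomorphic to a disc, and \emph{free edges}, which lie in no $2$-cell. Call a vertex \emph{singular} if it is a spur or a cut vertex. Enlarge $G$ by adding the singular vertices as nodes and the free edges as edges. For each disc component $E$ and each singular vertex $v\in E$, also add an edge, called a \emph{tie}, from $v$ to one $2$-cell of $E$ containing $v$. The new plane graph is connected, and the new edges lie on no cycle.

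Filling in its bounded faces gives a tree-like union of edges and discs, which we call \emph{blocks}. Each disc block is $|P|$ for a polygon $P$. The \emph{terminals} of a block are its two ends if it is an edge, and the nodes of positive weight on $P$ if it is $|P|$. By Corollary~\ref{three}, a block has at least two terminals, and if it has exactly two then it is an edge or is bounded by a band.

\begin{lem}\label{leaf}
A terminal that lies in only one block is an exposed cell.
\end{lem}

\begin{proof}
A singular vertex in only one block is a spur. Let the terminal be a $2$-cell $C$. Define $S\subset\partial C$ to be its inner path if the block is a disc, the edge crossed by the block if the block is an edge of $G$, and the tied vertex if the block is a tie. Write $\partial C=OS$.

All edges of $O$ lie in $\partial D$. An interior vertex of $O$ therefore lies in no other $2$-cell of the disc component of $C$, and if it were singular it would be tied to $C$. So $O$ is a subpath of the boundary path of $D$. If $C$ is a square, then $S$ has length $\leq2$ and $O$ passes through a corner. If $C$ is a cone-cell, then $S$ is a concatenation of at most four $D$-pieces. Hence $O$ is nontrivial by Lemma~\ref{pieces}, and $C$ is a shell of degree $\leq4$.
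\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorems~\ref{star} and~\ref{main}]
Let $v$ be a node of a block $B$ that is a terminal of $B$ or lies in another block. In the latter case, move to a terminal $\neq v$ of that other block, and repeat. Since the blocks are arranged as a tree, we stop at an exposed cell by Lemma~\ref{leaf}. Distinct nodes of $B$ lead to distinct exposed cells, and so do distinct blocks at one node.

Suppose $C$ is a shell of degree $4$, with $\partial C=OS$. Consecutive edges of $S$ meet at interior vertices of $D$, so the edges of $G$ crossing $S$ lie in one disc block $|P|$. Then $C$ lies on $P$ with inner path $S$, and $d(S)\geq4$ because $P$-pieces are $D$-pieces. By Corollary~\ref{three} the block has three terminals besides $C$. They lead to three more exposed cells, as required.

Now suppose $D$ has at most two exposed cells. Then every block has exactly two terminals and meets other blocks only there, and every node lies in at most two blocks. So the blocks form a chain of edges and bands. The two ends of the chain are exposed, and hence no other cell is. This has two consequences.
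\begin{itemize}
\item A square terminal that is not an end lies in two edge blocks and has no corner. Each of its four vertices is therefore tied to it or lies on one of its interior edges. So the two blocks cross opposite edges of the square.
\item If $v$ is tied to $C$, then $C$ is the only $2$-cell of its disc component containing $v$. Otherwise $v$ is an endpoint of an interior edge of $C$. Then $C$ lies in a second block, is not an end, and is a cone-cell by the previous point. The vertex $v$ is an endpoint of the path $S$ associated with that block, so the proof of Lemma~\ref{leaf} still shows that $C$ is exposed, a contradiction.
\end{itemize}

List in order the cone-cells of the chain and the singular vertices not tied to cone-cells. Consecutive terms are glued at a vertex, joined by a free edge, or joined by a pseudorectangle coming from a band or a straight path. Each term other than the first and last cuts the union of the terms and their joins into exactly two components. If neither end of the chain is a square, this union is all of $D$, and $D$ is a ladder. An end that is a square is either attached at a vertex, or begins a strip that runs to a cone-cell or to the other end. So $D$ is a generalized ladder, which proves Theorem~\ref{star}.

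Finally, a square at an end of the chain has at least two corners, and the other end supplies a third spur, corner or shell of degree $\leq4$. A single square has four corners. This proves Theorem~\ref{main}.
\end{proof}

\end{document}
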